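\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\Hh}{\overline{H}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cqd}{\hfill$\blacksquare$\medskip}
\newcommand{\Pf}{{\noindent\sc Proof.\ }}

\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{cor}{Corollary}

\begin{document}

\title[Sharp estimates in stochastic Aubry-Mather theory]
{Sharp Regularity Estimates in Stochastic Aubry-Mather Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The difference quotients of the gradient of a solution of the viscous cell
problem are known to be bounded in $L^2$ of the stochastic Mather measure,
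uniformly in the diffusion rate. They are in general not bounded in
$L^\infty$. We prove that, for every Tonelli Hamiltonian, their supremum is
exponentially integrable, and that this is optimal whenever a shock forms.
For mechanical Hamiltonians we then find the best exponent, which is four
times larger for reversible diffusions than for general ones. Finally we
extend the estimate to closed manifolds, and show that $L^2$ cannot be
replaced by any $L^m$, $m>2$, if the diffusion matrix is allowed to degenerate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our aim is to find the sharp stochastic counterpart of Mather's Lipschitz
graph theorem \cite{Mather}. Given a Lagrangian $L$, a vector $P$ and a
diffusion rate $\sigma$, Gomes \cite{Gomes} studied the probability measures
$\mu$ on $\Tt^n\times\Rr^n$ that minimize $\int (L+P\cdot v)\,d\mu$ subject to
$$
\int \frac{\sigma^2}{2}\Delta\phi+v\cdot D\phi\ d\mu=0
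\qquad\text{for all }\phi\in C^2(\Tt^n).
$$
For $\sigma>0$ the minimizer projects to a density $\theta(x)$. It lies on the
graph $v=-D_pH(P+Du,x)$, in which $u$ is a periodic solution of
\begin{equation}\label{cell}
-\frac{\sigma^2}{2}\Delta u+H(P+Du,x)=\Hh .
\end{equation}
The basic regularity result of \cite{Gomes} is
\begin{equation}\label{L2}
\int|Du(x+y)-Du(x)|^2\,\theta\,dx\le C|y|^2,
\end{equation}
with $C$ independent of $\sigma$. If $\sigma=0$, the difference quotients are
bounded on the support of the measure. If $\sigma>0$, no such bound can be
uniform in $\sigma$ \cite[\S7]{Gomes}. We prove that
\begin{equation}\label{exp}
\int\exp\left(c\,\sup_{y\ne0}\frac{|Du(x+y)-Du(x)|}{|y|}\right)\theta\,dx\le C,
\end{equation}
with $c,C>0$ independent of $\sigma$. Thus, up to a mass $Ce^{-ct}$, the
stochastic Mather measure is carried by a graph with Lipschitz constant of
order $t$.

The plan is the following. Section \ref{sec2} fixes the setting, section
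\ref{sec3} contains the martingale identity on which the proofs rest, and
(\ref{exp}) is proved in section \ref{sec4}. In section \ref{sec5} we show that
(\ref{exp}) fails for large $c$ whenever the inviscid limit has a shock. In
section \ref{sec6} we take $H=|p|^2/2+V$ with $D^2V\ge-\omega^2I$, and find the
critical exponent for $\int e^{c|D^2u|}\theta\,dx$ in this class. It is
$1/\omega$ if $P=0$ or $n=1$, and $1/(4\omega)$ if $n\ge2$ and $P$ is
arbitrary. Then we treat manifolds and degenerating diffusion matrices (section
\ref{sec7}), and the behavior of trajectories and measures as $\sigma\to0$
(section \ref{sec8}).

For $\sigma=0$, the regularity of viscosity solutions on the Mather set is due
to Fathi \cite{Fathi} and to Evans and Gomes \cite{EG}. The viscous theory was
developed further in \cite{ISM}, and for mechanical Hamiltonians in \cite{Ana}
and \cite{EvansQ}. Weighted $L^2$ bounds on $D^2u$ are central to the adjoint
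method \cite{EvansA}, \cite{CGT}. Tu and Zhang \cite{TZ} use the infinitesimal
form of (\ref{L2}) to prove that $\Hh$ is Lipschitz in $\sigma^2$. As far as we
know, $L^2$ was the best integrability available uniformly in $\sigma$.

Our proof borrows two ideas. Lee, Lu and Tan \cite{LLT} and Chen, Lee and Lu
\cite{CLL} obtain tail bounds for the logarithmic Hessian of a solution of the
heat equation, by writing it in terms of the conditional covariance of a
Gaussian vector. This corresponds to the Cauchy problem for $H=|p|^2/2$.
Shifting a diffusion along a deterministic path is the method behind Bismut's
formulas \cite{Bismut}, Wang's shift Harnack inequalities \cite{Wang} and the
sub-Gaussian score bounds of Altschuler and Chewi \cite{AC}. For general $H$,
however, there is no logarithmic transform, and the drift is not Lipschitz
uniformly in $\sigma$. Lemma \ref{key} uses the convexity of $H$ in place of
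both.

\section{Stochastic Mather measures}
\label{sec2}

Here we state the hypotheses, recall what we need from \cite{Gomes}, and record
some crude bounds that do depend on $\sigma$.

The Hamiltonian $H(p,x)=\sup_v(-p\cdot v-L(x,v))$ is smooth and Tonelli: it is
$\Zz^n$ periodic in $x$, superlinear in $p$, and $D^2_{pp}H>0$. Matrices carry
the operator norm. Let $\sigma>0$, let $u$ be a smooth periodic solution of
(\ref{cell}), and write
$$
p(x)=P+Du(x),\qquad \Aa=\frac{\sigma^2}{2}\Delta-D_pH(p(x),x)\cdot D .
$$
By \cite[\S4, \S6]{Gomes}, $u$ is unique up to constants, and $\Hh$ lies between
the extreme values of $H(P,\cdot)$. The stochastic Mather measure is the lift of
$\theta\,dx$ to the graph of $-D_pH(p(x),x)$, where $\theta$ is the positive
probability density that solves
$\frac{\sigma^2}{2}\Delta\theta+\dv(\theta D_pH)=0$. This is the invariant
density of
\begin{equation}\label{sde}
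dx=-D_pH(p(x),x)\,dt+\sigma\,dw .
\end{equation}
We denote the filtration by $\Ff_t$, and the expectation for $x(0)=x$ by $E_x$.

Fix $R\ge\max|p(x)|$ and $0<\alpha\le1\le\beta$ such that, for $|p|\le R$,
\begin{equation}\label{hyp}
D^2_{pp}H\ge\alpha I,\qquad
|D^2_{pp}H|,\ |D^2_{px}H|,\ |D^2_{xx}H|\le\beta .
\end{equation}
The constants in sections \ref{sec3} and \ref{sec4} depend only on $\alpha$ and
$\beta$. Under the usual Bernstein condition on $H$, a single $R$ serves for all
$\sigma\le1$ \cite{Tran}. For small $\sigma$ no growth condition is needed.

\begin{pro}\label{exist}
For every Tonelli $H$ and every $P$ there are $R$ and $\sigma_0>0$ such that
(\ref{cell}) has a smooth periodic solution with $|p(x)|\le R$ whenever
$0<\sigma\le\sigma_0$.
\end{pro}
\Pf Let $m=\max H(P,\cdot)$, and choose $R>|P|$ with $H>m+1$ on $|p|=R$. Let
$\chi(p)$ be a cutoff equal to $1$ on $|p|\le R+1$. Let $g(p)$ be smooth and
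convex, zero on $|p|\le R$, with $D^2g$ bounded and $D^2g\ge I$ on
$|p|\ge R+1$. For large $N$, $\tilde H=\chi H+Ng$ satisfies (\ref{hyp}) for all
$p$, with suitable $\alpha,\beta$. It is independent of $x$ for large $p$, so its
cell problem has a smooth solution \cite{Gomes}, \cite{Tran}. This solution is
semiconcave uniformly in $\sigma$ (see also (\ref{rep}) below). Hence
$\tilde H(p(x),x)\le m+C\sigma^2$. By convexity, this gives $|p(x)|<R$ for small
$\sigma$, and $\tilde H=H$ in that region.\cqd

\begin{lem}\label{crude}
For $\sigma\le1$, and $C$ depending on $H$, $R$ and $n$,
$$
|D^2u|\le C\sigma^{-2},\qquad |D^3u|\le C\sigma^{-4},\qquad
\theta\ge e^{-C/\sigma^2}.
$$
\end{lem}
\Pf The function $\tilde u(y)=\sigma^{-2}(u(x+\sigma^2y)-u(x))$ has bounded
gradient and solves $\Delta\tilde u=2H(P+D\tilde u,x+\sigma^2y)-2\Hh$. Interior
$W^{2,q}$ and Schauder estimates give the first two bounds. Likewise
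$\tilde\theta(y)=\theta(\sigma^2y)$ solves
$\Delta\tilde\theta+2\dv(\tilde\theta D_pH)=0$, so it satisfies Harnack's
inequality on unit balls \cite[Theorem 8.20]{GT}. Since $\max\theta\ge1$, a chain
of $C\sigma^{-2}$ balls gives the third bound.\cqd

\section{Exponential martingales}
\label{sec3}

In this section we compare an optimal trajectory with its translate by a
deterministic path. The comparison is used twice. Over the future, it bounds the
Taylor remainder
$$
T(x,y)=u(x+y)-u(x)-y\cdot Du(x)
$$
in terms of a stochastic integral. Over past and future together, it shows that
this integral has Gaussian tails.

Let $x(t)$ solve (\ref{sde}) on $[a,b]$, with any initial law. For a
deterministic, continuous, piecewise $C^1$ path $h:[a,b]\to\Rr^n$, put
$\|h\|^2=\int_a^b|h|^2+|\dot h|^2\,dt$ and
$$
Z=T(x(b),h(b))-T(x(a),h(a))+\sigma\int_a^bD^2u(x(t))h(t)\cdot dw .
$$

\begin{lem}\label{key}
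With $\gamma=\alpha/2$, $\Gamma=4\beta$ and $K=3\beta^2/\alpha$,
$$
Ee^{-\gamma Z/\sigma^2}\le e^{\gamma K\|h\|^2/\sigma^2},\qquad
Ee^{-\Gamma Z/\sigma^2}\ge e^{-\Gamma K\|h\|^2/\sigma^2}.
$$
\end{lem}
\Pf Let $q=Du(x+h)-Du(x)$, so that $D_xT(x,h)=q-D^2u\,h$. Differentiating
(\ref{cell}) gives $\Aa p=D_xH$. If we also use (\ref{cell}) at $x$ and at $x+h$,
we find that $(\partial_t+\Aa)T(x,h(t))$ equals
\begin{equation}\label{r}
r=\dot h\cdot q+H(p+q,x+h)-H(p,x)-D_pH\cdot q-D_xH\cdot h .
\end{equation}
Hence It\^o's formula reads
\begin{equation}\label{ito}
Z=\int_a^br\,dt+\sigma\int_a^bq\cdot dw .
\end{equation}
By (\ref{hyp}) and Taylor's formula,
$$
\frac\alpha2|q|^2-\beta|q||h|-\frac\beta2|h|^2\le r-\dot h\cdot q
\le\frac\beta2(|q|+|h|)^2 .
$$
Young's inequality then gives
\begin{equation}\label{two}
\frac\gamma2|q|^2-K(|h|^2+|\dot h|^2)\le r\le
\frac\Gamma2|q|^2+K(|h|^2+|\dot h|^2).
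\end{equation}
Since $q$ is bounded, the stochastic exponential of
$-\frac\kappa\sigma\int q\cdot dw$ has mean one for every $\kappa$. By
(\ref{ito}), this says
$$
E\exp\left[\frac{\kappa}{\sigma^2}
\left(-Z+\int_a^b\Big(r-\frac\kappa2|q|^2\Big)dt\right)\right]=1 .
$$
Take $\kappa=\gamma$ and $\kappa=\Gamma$, and apply (\ref{two}).\cqd

If $h(a)=h(b)=0$, the first inequality for the path $-\sigma h/\gamma$ is
\begin{equation}\label{subg}
E\exp\left(\int_a^bD^2u(x(t))h(t)\cdot dw\right)\le e^{K\|h\|^2/\gamma}.
\end{equation}
Note that the right-hand side does not involve $\sigma$. Now define
$$
Y=\int_0^1(1-t)D^2u(x(t))\,dw .
$$

\begin{pro}\label{proY}
For all $x$ and $y$,
\begin{equation}\label{rep}
-2K|y|^2-\frac{\sigma^2}{\Gamma}\log E_xe^{-\Gamma y\cdot Y/\sigma}
\le T(x,y)\le2K|y|^2 .
\end{equation}
If the diffusion starts at time $-1$, with any law, then
\begin{equation}\label{Ysub}
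Ee^{\xi\cdot Y}\le e^{K_1|\xi|^2}\quad\text{for all }\xi\in\Rr^n,
\qquad K_1=12K/\gamma .
\end{equation}
\end{pro}
\Pf For $h=(1-t)y$ on $[0,1]$ we have $Z=\sigma y\cdot Y-T(x,y)$ and
$\|h\|^2\le2|y|^2$. The second inequality of lemma \ref{key} is the lower bound
in (\ref{rep}). The first one gives the upper bound, by Jensen's inequality and
$E_xY=0$.

Let $G=\int_{-1}^1(1-|t|)D^2u(x(t))\,dw$. By (\ref{subg}),
$Ee^{\xi\cdot G}\le e^{3K|\xi|^2/\gamma}$. Since $Y=G-E[G|\Ff_0]$, the
Cauchy-Schwarz and Jensen inequalities give
$$
Ee^{\xi\cdot Y}\le\left(Ee^{2\xi\cdot G}\right)^{1/2}
\left(Ee^{-2\xi\cdot G}\right)^{1/2}\le e^{K_1|\xi|^2}.
$$
\cqd

We also need a standard fact. If a random vector $X\in\Rr^k$ satisfies
$Ee^{\xi\cdot X}\le e^{s|\xi|^2}$ for all $\xi$, then
\begin{equation}\label{gauss}
Ee^{c|X|^2}\le(1-4cs)^{-k/2}\qquad\text{for }0<c<\frac1{4s}.
\end{equation}
This follows by averaging over a centered Gaussian $\xi$ with covariance $2cI$.

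\section{Regularity estimates}
\label{sec4}

We can now prove the main result. It is a pointwise estimate with an
exponentially integrable weight, and the contribution of the weight saturates
at the scale $|y|=\sigma$.

\begin{teo}\label{main}
Assume (\ref{hyp}), and let $\Sigma\subset\Rr^n$ be a subspace of dimension $k$.
There is a Borel function $\lambda\ge0$ on $\Tt^n$ with
$$
\int e^{\lambda}\theta\,dx\le2^{k/2}
$$
such that, for all $x$ and all $y\in\Sigma$,
\begin{equation}\label{taylor}
|T(x,y)|\le C|y|^2+C\lambda(x)\min(|y|^2,\sigma^2).
\end{equation}
If $\Sigma=\Rr^n$, then also
\begin{equation}\label{grad}
|Du(x+y)-Du(x)|\le C|y|+C\min\left(\lambda(x)|y|,\ \sigma\sqrt{\lambda(x)}\right).
\end{equation}
The constant $C$ depends only on $\alpha$ and $\beta$. Moreover
$E_xe^{\lambda(x(t))}\le2^{k/2}$ for every $x$ and every $t\ge1$.
\end{teo}
\Pf Let $X$ be the orthogonal projection of $Y$ on $\Sigma$, and set
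$$
\lambda(x)=\log E_x\exp\frac{|X|^2}{8K_1}.
$$
By the Markov property, (\ref{Ysub}) and (\ref{gauss}), we have
$Ee^{\lambda(x(0))}\le2^{k/2}$ whatever the law of $x(-1)$. This proves both
integral bounds.

Let $\xi\in\Sigma$. From $\xi\cdot X\le|X|^2/(8K_1)+2K_1|\xi|^2$ we get
$$
\log E_xe^{\xi\cdot X}\le\lambda(x)+2K_1|\xi|^2 .
$$
If $8K_1|\xi|^2\le1$, we use instead $e^t\le t+e^{t^2}$, $E_xX=0$ and Jensen's
inequality:
$$
\log E_xe^{\xi\cdot X}\le\log E_xe^{|\xi|^2|X|^2}\le8K_1|\xi|^2\lambda(x).
$$
Inserting these bounds in (\ref{rep}), with $\xi=-\Gamma y/\sigma$, proves
(\ref{taylor}).

Now let $\Sigma=\Rr^n$ and $q=Du(x+y)-Du(x)\ne0$. For every $z$,
$$
-q\cdot z=T(x,y)+T(x+y,z)-T(x,y+z).
$$
Take $z=-\rho q/|q|$ with $\rho\ge|y|$. Bound the first two terms by (\ref{rep})
and the third by (\ref{taylor}). This gives
$$
\rho|q|\le C\rho^2+C\lambda(x)\min(\rho^2,\sigma^2).
$$
The choices $\rho=|y|$ and $\rho=|y|+\sigma\sqrt{\lambda(x)}$ yield
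(\ref{grad}).\cqd

\begin{cor}\label{cor}
Let $\Lambda(x)=\sup_{y\ne0}|Du(x+y)-Du(x)|/|y|$. There are $c,C>0$, depending
only on $\alpha$ and $\beta$, such that
$$
\int e^{c\Lambda}\theta\,dx\le3\cdot2^{n/2},\qquad
\left(\int\Lambda^m\theta\,dx\right)^{1/m}\le C(m+n)\quad(m\ge1).
$$
For each unit vector $\xi$, and in every dimension,
$$
\int e^{c|D^2u\,\xi\cdot\xi|}\,\theta\,dx\le4 .
$$
For each $t>0$, $Du$ is $C(1+t)$-Lipschitz on a set whose complement has
$\theta$-measure at most $2^{n/2}e^{-t}$.
\end{cor}
\Pf With $\Sigma=\Rr^n$ we have $\Lambda\le C(1+\lambda)$, and $\{\lambda>t\}$
has measure at most $2^{n/2}e^{-t}$. With $\Sigma=\Rr\xi$, (\ref{taylor}) gives
$|D^2u\,\xi\cdot\xi|\le C(1+\lambda)$.\cqd

\section{Optimality}
\label{sec5}

In this section we show that, as soon as the limit solution has a corner, no
function growing faster than all exponentials can be used in (\ref{exp}).

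\begin{teo}\label{opt}
Fix $H$ and $P$. Let $\sigma_j\to0$, and suppose that the solutions $u_j$
converge uniformly to a function $u_0$ which is not everywhere differentiable.
Then, for all large $c$,
$$
\int e^{c|D^2u_j|}\theta_j\,dx\to\infty .
$$
\end{teo}
\Pf By proposition \ref{exist} and (\ref{rep}), $u_0$ is a semiconcave viscosity
solution of $H(P+Du_0,x)=\Hh_0$, where $\Hh_0=\lim\Hh_j$. At a point $x_0$ of
non-differentiability, $Du_0$ has two distinct limit values, and their midpoint
$\xi$ is a supergradient \cite[Chapter 3]{CS}. By strict convexity,
$H(P+\xi,x_0)<\Hh_0$.

The function $u_0-\xi\cdot x-(2K+1)|x-x_0|^2$ has a strict maximum at $x_0$. So
there are $x_j\to x_0$ with $Du_j(x_j)\to\xi$, and then
$$
\frac{\sigma_j^2}{2}\Delta u_j(x_j)\to H(P+\xi,x_0)-\Hh_0<0 .
$$
By lemma \ref{crude}, there is $\kappa>0$ such that, for large $j$,
$|D^2u_j|\ge\kappa\sigma_j^{-2}$ on a ball of radius $\sigma_j^4$. Since
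$\theta_j\ge e^{-C/\sigma_j^2}$, any $c>C/\kappa$ will do.\cqd

\section{Best constants and examples}
\label{sec6}

We now specialize to
$$
H(p,x)=\frac{|p|^2}{2}+V(x),\qquad -\omega^2I\le D^2V\le AI,
$$
with $\omega,A>0$, and determine the critical exponent. Here (\ref{cell}) is
solvable for every $\sigma>0$.

Let $u^*$ be the solution with $-P$ in place of $P$. The functions
$\phi=e^{-(P\cdot x+u)/\sigma^2}$ and $\phi^*=e^{(P\cdot x-u^*)/\sigma^2}$ are
eigenfunctions of $\frac{\sigma^4}{2}\Delta+V$, with eigenvalues $\Hh(P)$ and
$\Hh(-P)$. The field $J=\phi^*D\phi-\phi D\phi^*$ is periodic. Integrating
$\dv J$ shows that the two eigenvalues agree, and therefore $\dv J=0$. This is
the equation of the invariant density for the product $\phi\phi^*$. We recover
the known formula (see \cite{Ana}, \cite{EvansQ})
\begin{equation}\label{theta}
\theta=\frac{e^{-W/\sigma^2}}{\int e^{-W/\sigma^2}dx},\qquad W=u+u^* .
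\end{equation}

\begin{teo}\label{best}
For all $\sigma>0$, all $P$ and $0<c<1/(4\omega)$,
$$
\int e^{c|D^2u|}\theta\,dx\le
e^{c(\omega+\frac{A}{2\omega})}(1-4c\omega)^{-n/2}.
$$
If $P=0$ or $n=1$, then for every $c<1/\omega$ the integral is bounded by a
constant that depends only on $c$, $\omega$, $A$ and $n$.
\end{teo}
\Pf Completing the square in (\ref{r}) gives $r=\frac12|q+\dot h|^2+\rho$, with
$$
\rho=V(x+h)-V(x)-h\cdot DV(x)-\tfrac12|\dot h|^2 .
$$
The stochastic exponential of $-\frac1\sigma\int(q+\dot h)\cdot dw$ has mean one.
So, by (\ref{ito}),
\begin{equation}\label{CM}
E\exp\left[\frac1{\sigma^2}\left(-Z-\sigma\int\dot h\cdot dw
+\int\rho\,dt\right)\right]=1 .
\end{equation}
Take $h=\varphi(t)y$ with $\varphi=e^{-\omega|t|}$. Then
$-\omega^2|h|^2\le\rho\le\frac A2|h|^2$. For fixed $\sigma$ and $y$, the
integrands and boundary terms are bounded by a multiple of $\varphi$. Hence
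(\ref{CM}) extends to $[0,\infty)$ and, for the stationary process, to $\Rr$.

In this proof, let $Y$ and $G$ denote the integrals of
$(\varphi D^2u+\dot\varphi I)\,dw$ over $[0,\infty)$ and over $\Rr$. We obtain
$Ee^{\xi\cdot G}\le e^{\omega|\xi|^2}$ and
\begin{equation}\label{rep2}
-\frac\omega2|y|^2\le-T(x,y)-\sigma^2\log E_xe^{-y\cdot Y/\sigma}
\le\frac{A}{4\omega}|y|^2 .
\end{equation}
Put $Q(x)=E_x[Y\otimes Y]$. Expanding (\ref{rep2}) at $y=0$ gives
\begin{equation}\label{Q}
Q-\omega I\le-D^2u\le Q+\frac{A}{2\omega}I .
\end{equation}
In particular $D^2u\le\omega I$. Since $Q(x(0))$ is the covariance of $G$ given
$\Ff_0$, we have $\tr Q(x(0))\le E[|G|^2|\Ff_0]$. Jensen's inequality and
(\ref{gauss}) give $\int e^{c\tr Q}\theta\,dx\le(1-4c\omega)^{-n/2}$. With
(\ref{Q}), this proves the first statement.

For the second one, let $C$ depend only on $\omega$ and $A$. Fix a unit vector
$\xi$ and put $s(x)=(Q(x)\xi\cdot\xi)^{1/2}$. We claim that
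\begin{equation}\label{claim}
\max_\pm\theta(x\pm\sigma\xi)\ge e^{2s(x)-C}\theta(x).
\end{equation}
Let $a_\pm=\phi(x\pm\sigma\xi)/\phi(x)$ and $S=\xi\cdot(Y+p(x)/\sigma)$. By
(\ref{rep2}), $a_\pm\ge e^{-\omega/2}E_xe^{\mp S}$. The function $\cosh\sqrt t$
is convex, so for every real $m$
$$
e^ma_++e^{-m}a_-\ge e^{-\omega/2}\exp\sqrt{E_x(S-m)^2}.
$$
Minimizing in $m$, and then taking $m=0$, we get
\begin{equation}\label{apm}
a_+a_-\ge e^{2s-C},\qquad
\max_\pm a_\pm\ge\exp\left(\sqrt{E_xS^2}-C\right).
\end{equation}
If $P=0$, then $\theta$ is a multiple of $\phi^2$, and (\ref{claim}) follows from
the first inequality.

If $n=1$, define $k(x)\ge0$ by
$$
k^2=\frac{2(\Hh-V)}{\sigma^2}+\omega=\frac{p^2}{\sigma^2}+\omega-u''
\ge\frac{p^2}{\sigma^2}.
$$
Since $k^2\ge0$ and $(k^2)''\le2\omega^2/\sigma^2$, the function $k$ is
$\omega/\sigma$-Lipschitz. Integrating $|\phi'/\phi|\le k/\sigma$ gives
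$a_\pm\le e^{k+C}$. By (\ref{apm}), both $a_+$ and $a_-$ are then at least
$e^{2s-k-C}$. On the other hand, (\ref{Q}) gives $E_xS^2\ge k^2-C$, so that
$\max a_\pm\ge e^{k-C}$. The function $k$ is the same for $\phi^*$, so one of the
two corresponding ratios for $\phi^*$ is at least $e^{k-C}$. Multiplying proves
(\ref{claim}).

By (\ref{theta}) and (\ref{Q}), $\log\theta+\omega|x|^2/\sigma^2$ is convex. Thus
(\ref{claim}) implies, for $t\ge1$,
$$
\max_\pm\theta(x\pm t\sigma\xi)\ge e^{2ts(x)-\omega t^2-Ct}\theta(x).
$$
Integration gives $\int e^{2ts}\theta\,dx\le2e^{\omega t^2+Ct}$. Taking
$t=\tau/\omega$, we see that $\{s>\tau\}$ has measure at most
$2e^{-\tau^2/\omega+C\tau}$ for $\tau\ge\omega$. Therefore
$\int e^{cs^2}\theta\,dx$ is bounded if $c<1/\omega$. Finally,
$|Q|\le(1+\eta)\max Q\xi\cdot\xi$, where $\xi$ runs over a finite set of unit
vectors that depends only on $n$ and $\eta>0$. We conclude by (\ref{Q}).\cqd

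Neither threshold can be raised.

\begin{teo}\label{sharp}
Suppose that $c>1/\omega$, or that $n\ge2$ and $c>1/(4\omega)$. Then there are a
smooth periodic $V$ with $D^2V\ge-\omega^2I$ and a vector $P$, equal to $0$ in
the first case, such that
$$
\int e^{c|D^2u|}\theta\,dx\to\infty\qquad\text{as }\sigma\to0 .
$$
\end{teo}
\Pf Multiplying $u$, $P$, $\sigma^2$ by $\omega$ and $V$ by $\omega^2$ preserves
the equation and $\theta$, so we take $\omega=1$. Any period $N$ is allowed,
since we can pass to $N^{-2}u(Nx)$, $N^{-2}V(Nx)$, $P/N$, $\sigma/N$. We may also
add variables on which nothing depends.

Suppose that, for a fixed $V$ and each small $\sigma$, there is a point at which
\begin{equation}\label{crit}
\sigma^2|D^2u|\ge a,\qquad W-\min W\le b .
\end{equation}
By lemma \ref{crude} and (\ref{theta}), a ball of radius $\sigma^4$ then
contributes at least $C^{-1}\sigma^{4n}e^{(ca-b)/\sigma^2}$ to the integral. So
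it is enough to have $b/a<c$.

In both examples $U=\frac12\dist(\cdot,\mathcal Z)^2$ for a lattice $\mathcal Z$,
and $V$ is a radial mollification of $-U$ with $|V+U|\le\delta$. Thus $V\le0$,
$D^2V\ge-I$, and $D^2u\le I$ by (\ref{Q}).

\smallskip
\emph{First example.} Let $n=1$, $\mathcal Z=\Zz$ and $P=0$. Then $u$ is even, so
$u'(\frac12)=0$. We have $\Hh\le\max V\le0$, and the equation at $0$ gives
$\Hh\ge-\delta-\sigma^2/2$. Hence
$$
-\sigma^2u''(\tfrac12)\ge\tfrac14-4\delta-\sigma^2,\qquad
|u'|^2\le2U+2\delta+\sigma^2 .
$$
Since $W=2u$, the second inequality gives
$W(\frac12)-\min W\le\frac14+\sqrt{2\delta+\sigma^2}$. So (\ref{crit}) holds with
$b/a$ arbitrarily close to $1$ if $\delta$ is small.

\smallskip
\emph{Second example.} Let $n=2$, let $\ell\ge3$ be an integer, and let
$\mathcal Z$ be generated by $(\ell,\pm1)$. Put $d=(\ell^2+1)/4$ and
$P=(\kappa d/\ell,0)$, with $0<\kappa<1$. By uniqueness, $u$ and $u^*$ are
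$\mathcal Z$-periodic and symmetric about the line $x_2=1$. The Voronoi cell of
the origin is
$$
|x_2|\le1,\qquad \ell|x_1|+|x_2|\le2d .
$$
On its four slanted edges, $|x_1|\ge|x_2|$ and $U\ge d/2$. On the cell define
$g=\max(g_0,U-d)$, where
$$
g_0=\begin{cases}
U&\text{if }x_1\ge|x_2|,\\
x_1|x_2|&\text{if }|x_1|\le|x_2|,\\
-U&\text{if }x_1\le-|x_2|.
\end{cases}
$$
This function is even in $x_2$. It equals $U$ on the right slanted edges and
$U-d$ on the left ones. Therefore the rule $g(x+z)=g(x)+z_1d/\ell$,
$z\in\mathcal Z$, extends it continuously to $\Rr^2$. Moreover $g(0)=0$, and
$|Dg|^2=2U$ almost everywhere.

Put $\psi=P\cdot x+u$ and $\psi^*=-P\cdot x+u^*$, normalized to vanish at $0$. By
the equation and (\ref{Q}), they are uniformly Lipschitz. Let $\psi_0$,
$\psi_0^*$ and $\Hh_0$ be limits along a sequence $(\delta,\sigma)\to0$. Then
$\psi_0$ is a semiconcave viscosity solution of $|D\psi_0|^2=2(U+\Hh_0)$, and in
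particular $\Hh_0\ge0$.

Let $\bar x$ minimize the periodic function $\psi_0-\kappa g$, and let $\xi$ be a
limit value of $D\psi_0$ at $\bar x$. For small $t>0$,
$$
-\kappa t|\xi|\sqrt{2U(\bar x)}-O(t^2)\le\psi_0(\bar x-t\xi)-\psi_0(\bar x)
\le-t|\xi|^2+O(t^2).
$$
Hence $U(\bar x)+\Hh_0=|\xi|^2/2\le\kappa^2U(\bar x)$. This forces $\Hh_0=0$ and
$\bar x\in\mathcal Z$, and on $\mathcal Z$ we have $\psi_0=\kappa g$. The same
argument applies to $\psi_0^*+\kappa g$. Upper bounds follow by integrating the
gradient bound $\sqrt{2U}$ along segments. Altogether,
\begin{equation}\label{pinch}
\kappa g\le\psi_0\le\tfrac12|x|^2,\qquad
-\kappa g\le\psi_0^*\le-\kappa d+\tfrac12|x-(\ell,1)|^2 .
\end{equation}

Consider the vertex $x^0=(t_0,1)$ of the cell, where $t_0=(\ell^2-1)/(2\ell)$.
Its squared distance to both $0$ and $(\ell,1)$ is $d+d/\ell^2$. So (\ref{pinch})
gives
$$
\psi_0+\psi_0^*\ge0,\qquad(\psi_0+\psi_0^*)(x^0)\le(1-\kappa)d+d/\ell^2 .
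$$
It also gives $\kappa U\le\psi_0\le U=(t^2+1)/2$ at the points $(t,1)$ with
$1\le t\le t_0$.

Fix $0<\eta<1/6$. Choose $\kappa$ close to $1$, and then $\delta<\eta$ small. For
all small $\sigma$ we then have $|\Hh|\le\eta$,
$W(x^0)-\min W\le d/\ell^2+\eta$, and $|\psi-U|<\eta^2/2$ on that segment.
Consequently
$$
(\psi-U)(t,1)+(t-t_0+\eta)^2
$$
has an interior minimum on $[t_0-2\eta,t_0]$. At this point
$|\psi_{x_1}-t|\le2\eta$ and $\psi_{x_1x_1}\ge-1$, while $\psi_{x_2}=0$ by
symmetry. The equation gives
$$
\sigma^2u_{x_2x_2}\le(t+2\eta)^2-(t^2+1)+4\eta+\sigma^2 .
$$
So (\ref{crit}) holds with $a=1-O(\eta)$ and $b=d/\ell^2+O(\eta)$, where the
implied constants depend only on $\ell$. Since $d/\ell^2=(1+\ell^{-2})/4$, it
remains to take $\ell$ large and then $\eta$ small.\cqd

We do not decide what happens at the two threshold values themselves, nor what
the best exponent is for general $H$.

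\section{Other diffusion coefficients}
\label{sec7}

This section examines the role of the noise. Its translation invariance turns out
to be inessential, whereas its non-degeneracy is necessary.

\begin{teo}\label{man}
Let $M$ be a closed Riemannian manifold of dimension $n$, and $H$ a smooth
Tonelli Hamiltonian on $T^*M$. Suppose that
$-\frac{\sigma^2}{2}\Delta u+H(du,x)=\Hh$, with $|du|\le R$ and $0<\sigma\le1$.
Let $\theta$ be the invariant density of the optimal diffusion. Then there is
$\lambda\ge0$ with $\int_M e^\lambda\theta\le2^{n/2}$ such that, for $|y|\le1$,
$$
|u(\exp_xy)-u(x)-du_x(y)|\le C|y|^2+C\lambda(x)\min(|y|^2,\sigma^2).
$$
In particular $\int_M e^{c|\nabla^2u|}\theta\le C$. The constants depend only on
$M$, $H$ and $R$.
\end{teo}
\Pf We work on the orthonormal frame bundle (see \cite{Hsu}), with points $z$ and
standard horizontal fields $B_1,\dots,B_n$. Lift $u$ and $H$, and put $p_i=B_iu$.
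The lifted diffusion has generator
$\Aa=\frac{\sigma^2}{2}\sum B_i^2-\sum H_{p_i}B_i$. Let $\Phi_y$ be the time one
map of $y\cdot B$, which projects to the exponential map. For $|y|\le1$ set
$$
u_y=u\circ\Phi_y-u,\qquad T=u_y-y\cdot p,\qquad q_i=B_iu_y .
$$
We have $(\Phi_y)_*B_i=B_i+N_i+O(|y|^2)$ in $C^1$, where $N_i=-[y\cdot B,B_i]$.
The field $N_i$ is vertical because the torsion vanishes. Hence $N_iu=0$, and
$\sum N_ip_i=\sum[N_i,B_i]u$ has the form $y\cdot\rho(z)p$ for a smooth matrix
$\rho$. As in lemma \ref{crude}, $\sigma^2|\nabla^2u|\le C$. It follows that
$$
q=p\circ\Phi_y-p+O(|y|^2),\qquad D_yT=q+O(|y|),
$$
$$
\frac{\sigma^2}{2}\sum B_i^2(u\circ\Phi_y)=
\Big(H(p,\cdot)-\Hh+\frac{\sigma^2}{2}y\cdot\rho p\Big)\circ\Phi_y+O(|y|^2).
$$
Taylor's formula now gives
$$
\Aa u_y=y\cdot f+r_0+O(|y||q|+|y|^2),\qquad c|q|^2\le r_0\le C|q|^2 .
$$
Here $f=BH+\frac{\sigma^2}{2}\rho p$, with $B$ acting on the variable $z$ of $H$.
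Letting $y\to0$ shows that $\Aa p=f$. Thus $r=(\partial_t+\Aa)T(z,h(t))$
satisfies (\ref{two}), with new constants, as long as $|h|\le1$. Lemma \ref{key}
follows for such $h$, with $(B_ip_j)$ in place of $D^2u$.

This proves (\ref{rep}) for $|y|\le1$, and $Ee^{\xi\cdot G}\le e^{C|\xi|^2}$ for
$|\xi|\le\gamma/\sigma$. By It\^o's formula,
$\sigma G=-\int_{-1}^1(\dot\varphi p+\varphi f)\,dt$ with $\varphi=1-|t|$, and
this is bounded. So for larger $\xi$ we have
$\xi\cdot G\le C|\xi|/\sigma\le C|\xi|^2$. The proofs of (\ref{Ysub}) and
(\ref{taylor}) now apply unchanged. A rotation of the initial frame does not
change the law of $|Y|$, so $\lambda$ is a function on $M$.\cqd

We return to the torus and consider
\begin{equation}\label{aniso}
-\tr(aD^2u)+H(Du,x)=\Hh,\qquad H=\frac{|p|^2}{2}-b(x)\cdot p+V(x),
\end{equation}
with a constant symmetric matrix $0<a\le I$. The Lagrangian is
$L=\frac12|v-b|^2-V$. Bernstein's method bounds $Du$ in terms of the $C^1$ norms
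of $b$ and $V$, uniformly in $a$. The proof of (\ref{L2}) consists in integrating
the lower bound in (\ref{two}) against $\theta$, with $h\equiv y$. So (\ref{L2})
holds with a constant that depends only on $n$ and the $C^2$ norms of $b$ and
$V$. In this generality its exponent cannot be improved.

\begin{teo}\label{deg}
Let $n=4$ and $m>2$. There are smooth $b$ and $V$, bounded in $C^2$ by an
absolute constant, and diagonal matrices $0<a\le I$, for which
$$
\sup_{y\ne0}\ |y|^{-m}\int|Du(x+y)-Du(x)|^m\,\theta\,dx
$$
is arbitrarily large.
\end{teo}
\Pf Let $k$ be large and $\ell=3+\log k$. Fix a smooth periodic $\chi$ which is
positive on $(-\frac12,0)$ and zero on $[0,\frac12]$. Put
$$
b=(0,\ \chi(x_3)\sin2\pi x_1,\ 1/\ell,\ 0),\qquad
\Bb=\partial_{x_1}^2+b\cdot D .
$$
The operator $\Bb$ generates a diffusion in $x'=(x_1,x_2,x_3)$, for which
$t=\ell x_3$ is a clock of period $\ell$. We first construct a function $S(x')$
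which is large in $L^m$, although $S^2-\Bb S$ is bounded.

\smallskip
\emph{Step 1.} Start this diffusion at $t=-k^{-2}$. We claim that, as the integer
$j$ tends to infinity, $jx_2(0)$ becomes uniformly distributed modulo $1$,
uniformly in the starting point.

Let $\tau=k^{-2}/2$. Given $x_1(-\tau)$, the path $x_1$ on $[-\tau,0]$ is a
Brownian bridge plus a linear function with an independent Gaussian slope. The
increment of $x_2$ is $\int_{-\tau}^0\chi(t/\ell)\sin2\pi x_1(t)\,dt$. As a
function of the slope, it is the Fourier transform of a non-zero integrable
function with compact support, so it is analytic and non-constant. Hence the
increment has a density, and its characteristic function vanishes at infinity.
The density of $x_1(-\tau)$ is bounded uniformly in the starting point. By
dominated convergence, the non-trivial Fourier coefficients of the law of
$jx_2(0)$ tend to zero uniformly. This proves the claim.

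\smallskip
\emph{Step 2.} Let $g$ be smooth and periodic, with $0\le g\le k$,
$\int_0^1g\le1$, and $g=k$ on an interval of length $1/(2k)$. By step 1, we can
fix $j$ so that, for every starting point,
\begin{equation}\label{equi}
Eg(jx_2(0))\le2,\qquad E\,g(jx_2(0))^m\ge k^{m-1}/4 .
\end{equation}
For $0\le t\le\frac1{12}$, the function
$$
M=\frac{g(jx_2)}{1+tg(jx_2)}
$$
solves $\Bb M+M^2=0$. Continue this solution backwards in $t$. By Duhamel's
formula, it remains smooth and non-negative as long as it is bounded. Comparison
with $\dot M=-M^2$ gives $M\le2k$ on $[-k^{-2},0]$. Therefore, at $t=-k^{-2}$,
$$
M=Eg(jx_2(0))+E\int_{-k^{-2}}^0M^2\,dt\le6 .
$$
A second comparison gives $M\le12$ on $[-\frac1{12},-k^{-2}]$.

Let $0\le\zeta(t)\le1$ be a fixed cutoff, supported in $|t|<\frac1{12}$ and equal
to $1$ on $|t|\le\frac1{24}$. Define smooth functions on $\Tt^3$ by
$$
S=1-\zeta(1+M),\qquad F=S^2-\Bb S=S^2+\zeta'(1+M)-\zeta M^2 .
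$$
We have $F=0$ for $|t|\le\frac1{24}$, and $M\le24$ on the rest of the support of
$\zeta$. So $F$ is bounded by an absolute constant.

Along any path, the integral of $S$ over a period is at least $\ell-2-\log k=1$.
Hence $I(s)=\exp(-2\int_0^sS)$ decays exponentially, uniformly over paths. Fix
$0<\kappa\le1$ such that $\kappa\int_0^\infty I\,ds\le1$ for all paths.

Under any invariant probability $\nu$ of $\Bb$, the clock is uniformly
distributed. While $0\le t\le1/k$, the variable $x_2$ is frozen and
$-S\ge g(jx_2)/2$. So (\ref{equi}) gives
\begin{equation}\label{large}
\int(S^-)^m\,d\nu\ge2^{-m-2}\,\frac{k^{m-2}}{\ell},
\end{equation}
which tends to infinity with $k$.

\smallskip
\emph{Step 3.} Put
$$
f(x_4)=\frac{\sin^2(\pi Nx_4)}{2\pi^2N^2},\qquad V=-(F+\kappa)f,\qquad\psi=Sf .
$$
Choose the integer $N$ so large that $V$ is bounded in $C^2$ by an absolute
constant and $|DS|^2f\le\kappa$. Since $f'^2\le2f$, we have
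$-\psi_{x_1x_1}+H(D\psi,x)\le-\kappa f/2$. Equivalently,
\begin{equation}\label{calib}
L+\psi_{x_1x_1}+v\cdot D\psi\ge\tfrac12|v-b+D\psi|^2+\tfrac\kappa2f .
\end{equation}
Take $a=\operatorname{diag}(1,\delta,\delta,\delta)$ in (\ref{aniso}). Along a
sequence $\delta\to0$, the normalized solutions, the constants $\Hh$ and the
Mather measures converge to some $u_0$, $\Hh_0$ and $\mu$. The function $u_0$ has
period $1/N$ in $x_4$. The measure satisfies $\int L\,d\mu=-\Hh_0$, and
$\int\phi_{x_1x_1}+v\cdot D\phi\,d\mu=0$ for all smooth $\phi$. It\^o's formula
for $\delta>0$ gives in the limit
\begin{equation}\label{dpp}
u_0(x)\le E\left[\int_0^s(L+\Hh_0)\,dt+u_0(x(s))\right]
\end{equation}
for every bounded control, with noise acting on $x_1$ only.

The control $v=b$ on $\{x_4=0\}$ has $L=0$, so $\Hh_0\ge0$. Integrating
(\ref{calib}) against $\mu$ then shows that $\Hh_0=0$, and that $\mu$ is
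supported in $\{f=0,\ v=b\}$. Hence its $x'$-marginal $\nu$ is invariant for
$\Bb$. By (\ref{dpp}), $u_0(x',0)\le Eu_0(x'(s),0)$. Both sides have the same
$\nu$-integral, so equality holds on the support of $\nu$.

Start at $(x',z)$, with $x'$ in this support. Let $x'$ follow $\Bb$, let
$\dot x_4=-Sx_4$ up to time $s$, and then bring $x_4$ to zero linearly in unit
time. Since $f(z)=z^2/2+O(z^4)$, (\ref{dpp}) gives
$$
\limsup_{z\to0}\frac{2(u_0(x',z)-u_0(x',0))}{z^2}
\le E\int_0^s(S^2+F+\kappa)I\,dt+C\,EI(s).
$$
The process $SI$ has drift $-(S^2+F)I$. So, as $s\to\infty$, the right-hand side
tends to a limit that is at most $S(x')+1$.

By Fatou's lemma and (\ref{large}), the second difference quotient of $u_0$ in
the direction $x_4$ has an arbitrarily large norm in $L^m(\mu)$, if $k$ is large
and the step $z$ is small. With $k$ and $z$ fixed, the same holds for $u$ and
$\theta$ when $\delta$ is small. Finally,
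$$
u(x',x_4+z)+u(x',x_4-z)-2u(x)
=\int_0^z u_{x_4}(x',x_4+s)-u_{x_4}(x',x_4-s)\,ds,
$$
and Minkowski's inequality completes the proof.\cqd

\section{Asymptotics as $\sigma\to0$}
\label{sec8}

Mather measures are invariant under the Hamiltonian flow and lie on Lipschitz
graphs. We close by showing how both properties arise from our estimates. The
setting is that of section \ref{sec2}, and constants may depend on $H$, $R$ and
$n$.

\begin{teo}
Let $x(t)$ be the stationary solution of (\ref{sde}). Let $(X,\Pi)$ solve
$\dot X=-D_pH$, $\dot\Pi=D_xH$, with initial value $(x(0),p(x(0)))$. Then
$$
E\exp\left(\frac{c}{\sigma^2}\sup_{0\le t\le1}
\big(|x(t)-X(t)|^2+|p(x(t))-\Pi(t)|^2\big)\right)\le C .
$$
\end{teo}
\Pf Let $N(t)=\int_0^tD^2u\,dw$. Since $\Aa p=D_xH$, we have
$dp=D_xH\,dt+\sigma\,dN$. Conservation of energy keeps $\Pi$ bounded. By
Gronwall's inequality, the supremum is at most
$C\sigma^2\sup(|w(t)-w(0)|^2+|N(t)|^2)$.

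Let $G=\int_{-1}^2\varphi D^2u\,dw$, where $\varphi$ is piecewise linear, equals
$1$ on $[0,1]$, and vanishes at $-1$ and $2$. Then $N(1)=E[G|\Ff_1]-E[G|\Ff_0]$.
As in proposition \ref{proY}, (\ref{subg}) and (\ref{gauss}) give
$Ee^{c|N(1)|^2}\le C$. We conclude by Doob's $L^2$ inequality for the
submartingale $e^{c|N(t)|^2/2}$, and the same bound for $w$.\cqd

Finally, suppose that $\sigma_j\to0$, $u_j\to u_0$ and
$\theta_j\,dx\rightharpoonup\nu$. Let $\lambda_j$ be the weights of theorem
\ref{main} for $\Sigma=\Rr^n$. The sets $\{\lambda_j>1/\sigma_j\}$ have measure
tending to zero. So each $x$ in the support of $\nu$ is a limit of points $x_j$
with $\sigma_j^2\lambda_j(x_j)\to0$. Passing to the limit in (\ref{taylor}), we
see that $u_0$ is differentiable at $x$ and
$$
|u_0(x+y)-u_0(x)-y\cdot Du_0(x)|\le C|y|^2\qquad\text{for all }y .
$$
For these limit measures, theorem \ref{main} thus reduces to the $L^\infty$
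estimate of \cite{EG}.

\end{document}
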